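\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{An elementary construction of the polyharmonic Gau\ss--Jacobi cubature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kounchev and Render associated with every summable pseudo-positive measure a
unique cubature which is exact on the polynomials $P$ with $\Delta^{2s}P=0$ and
whose components have at most $s$ nodes. Their proof rests on the
Chebyshev--Markov extremal theorem, a representation theorem for functionals,
and a density theorem. We give a short proof which needs none of these. The
cubature is written down as a series of measures on spheres, and the
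convergence of the series is read off from Descartes' rule of signs. Unbounded
supports are included, and an example shows how the exactness has to be
understood in that case.
\end{abstract}

\section{Introduction}

The Gau\ss--Jacobi quadrature replaces a non-negative measure on an interval by
$s$ point masses and preserves the integrals of all polynomials of degree
$\leq 2s-1$. In several variables there is in general no equally good formula
with point masses. One alternative is to use integrals over spheres and to
measure exactness by powers of the Laplacian, as Bojanov and Dimitrov did in
\cite{BD}. Kounchev and Render \cite{KR05} constructed formulas of this kind
for a large class of signed measures, which they called \emph{pseudo-positive}.
Our aim is a simpler proof of their main result, \cite[Theorem 20]{KR05}.

We need a little about spherical harmonics. Write $x=r\theta$ with $r=|x|$ and
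$\theta\in\mathbb{S}^{d-1}$. For each $k\geq0$ fix a real basis $Y_{k,l}$,
$l=1,\dots,a_k$, of the homogeneous harmonic polynomials of degree $k$ on
$\mathbb{R}^d$, orthonormal in $L^2(\mathbb{S}^{d-1},d\theta)$. Harmonics of
different degrees are orthogonal, and the \emph{Gau\ss\ decomposition} states
that the functions $|x|^{2j}Y_{k,l}(x)$, $j\geq 0$, form a basis of the space of
polynomials, see \cite[Chapter 5]{ABR}. We have
\[
\Delta\bigl(|x|^{2j}Y_{k,l}\bigr)=2j(2j+2k+d-2)\,|x|^{2j-2}Y_{k,l},
\]
and the factor is non-zero for $j\geq1$. Hence
\begin{equation}
\{P:\Delta^{2s}P=0\}=\operatorname{span}\{|x|^{2j}Y_{k,l}:\ 0\leq j\leq 2s-1,\
k\geq0,\ 1\leq l\leq a_k\}. \label{span}
\end{equation}

The construction of \cite{KR05} is as follows. A pseudo-positive measure $\mu$
has one non-negative radial component $\mu_{k,l}$ for each $Y_{k,l}$. Each
component is replaced by its Gau\ss--Jacobi quadrature $\mu_{k,l}^{*}$ in the
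variable $r^2$. The difficulty is to show that the infinitely many quadratures
are again the components of a measure, and the key is the inequality
\begin{equation}
\int r^{-k}\,d\mu_{k,l}^{*}\leq\int r^{-k}\,d\mu_{k,l}. \label{key}
\end{equation}
In \cite{KR05} it is deduced from the Chebyshev--Markov extremal theorem, in a
version which admits a singularity at an end point \cite[Chapter 4]{KN}. The
measure then comes from a representation theorem \cite[Theorem 9]{KR05}. To
prove the latter one extends a functional to continuous functions, applies the
Riesz theorem, and estimates the Jordan parts of the resulting measure with
cut-off functions. Uniqueness depends on a density result of Berg and Thill
\cite{BT}. The later paper \cite{KR10} proves the representation theorem in the
same way, and the treatment of the disc in \cite{KR15} again quotes the extremal
theorem.

We keep the construction and replace these three tools. First, (\ref{key})
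follows from the observation that a polynomial with $2s+1$ terms and $s$
positive double zeros has no room for a change of sign on $(0,\infty)$. Second,
no functional has to be represented, since the measure is the sum of the series
\[
\sum_{k,l}r^{-k}\,d\mu_{k,l}^{*}(r)\,Y_{k,l}(\theta)\,d\theta,
\]
which converges in total variation. Third, uniqueness reduces to the
Weierstrass approximation theorem on a ball. Besides basic measure theory and
the facts on harmonics above, we quote only the Weierstrass theorem and
\emph{Descartes' rule} in its weak form: a non-zero real polynomial with $m$
non-zero coefficients has at most $m-1$ positive zeros, counted with
multiplicity \cite[Part V, Chapter 1]{PS}.

The ideas behind the one-dimensional step are classical. Bounding a quadrature
by a polynomial with double contact at the nodes goes back to Markov and
Stieltjes, and non-negative polynomials with few terms and prescribed double
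zeros are a standard device for Chebyshev systems, see \cite{KS}, \cite{KN},
\cite{dD}. The role of (\ref{key}), and the Cauchy--Schwarz estimate which turns
it into a bound for the cubature, are taken from \cite{KR05}.

Section \ref{Scomp} shows how a measure is recovered from its components, and
Section \ref{Scub} proves the theorem. Section \ref{Sex}, which the proof does
not use, contains an example with unbounded support. Section \ref{Sfinal} notes
two consequences.

We close with notation. Signed measures are finite Borel measures, $|\mu|$ is
the variation of $\mu$, and $\|\mu\|=|\mu|(\mathbb{R}^d)$. The area of
$\mathbb{S}^{d-1}$ is $\omega$, and $B_T=\{|x|\leq T\}$. Throughout,
$0\leq\rho<R\leq\infty$ and $A_{\rho,R}=\{x\in\mathbb{R}^d:\rho\leq|x|\leq R\}$,
and $[\rho,\infty]$ stands for $[\rho,\infty)$. At $r=0$ we put $r^0=1$ and
$r^{-n}=\infty$ for $n\geq1$. For a polynomial $P$ we write
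\begin{equation}
\int P\,d\mu:=\lim_{T\to\infty}\int_{B_T}P\,d\mu \label{conv}
\end{equation}
when the limit exists and is finite. This is the Lebesgue integral whenever $P$
is integrable, in particular for compactly supported $\mu$.

\section{Pseudo-positive measures and their components\label{Scomp}}

The \emph{component measures} $\mu_{k,l}$ of a signed measure $\mu$ on
$\mathbb{R}^d$ are the images of $Y_{k,l}\,d\mu$ under $x\mapsto|x|$. They are
defined on bounded Borel subsets of $[0,\infty)$, and
\begin{equation}
\int h(r)\,d\mu_{k,l}(r)=\int h(|x|)\,Y_{k,l}(x)\,d\mu(x) \label{comp}
\end{equation}
for all bounded Borel functions $h$ with bounded support. In particular,
\begin{equation}
\int_{B_T}|x|^{2j}Y_{k,l}(x)\,d\mu(x)=\int_{[0,T]}r^{2j}\,d\mu_{k,l}(r).
\label{ball}
\end{equation}
The measure $\mu$ is \emph{pseudo-positive} if all $\mu_{k,l}$ are non-negative.
Equivalently, (\ref{comp}) is non-negative for all continuous $h\geq0$ with
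compact support, which is the definition in \cite{KR05}. For such $\mu$ put
\[
C_N(\mu):=\sum_{k,l}\int r^{N-k}\,d\mu_{k,l}(r),\qquad N=0,1,2,\dots
\]
For $k\geq1$ we have $\mu_{k,l}(\{0\})=0$. Taking $h=r^{-k}1_{[1/T,T]}$ in
(\ref{comp}) and letting $T\to\infty$ gives
$\int r^{-k}d\mu_{k,l}=\int_{x\neq0}Y_{k,l}(x/|x|)\,d\mu$. Thus the
\emph{summability condition} $C_0(\mu)<\infty$ is the hypothesis of
\cite[Theorem 20]{KR05}.

\begin{proposition}
\label{Psum}Let $\nu_{k,l}$ be non-negative measures on $[\rho,R]$ with
$\sum_{k,l}\int r^{-k}d\nu_{k,l}<\infty$. Then exactly one signed measure
$\sigma$ on $\mathbb{R}^d$ has the components $\sigma_{k,l}=\nu_{k,l}$. Its
support lies in $A_{\rho,R}$, and
\begin{equation}
\int|x|^N\,d|\sigma|\leq\sqrt{\omega}\,C_N(\sigma)\qquad\text{for all }N\geq0.
\label{tv}
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda_{k,l}$ be the image of the signed measure
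$r^{-k}d\nu_{k,l}(r)\,Y_{k,l}(\theta)\,d\theta$ under
$(r,\theta)\mapsto r\theta$. It is supported in $A_{\rho,R}$. By the
Cauchy--Schwarz inequality $\int|Y_{k,l}|\,d\theta\leq\sqrt{\omega}$, so
\[
\int|x|^N\,d|\lambda_{k,l}|\leq\sqrt{\omega}\int r^{N-k}\,d\nu_{k,l}.
\]
The case $N=0$ shows that
\begin{equation}
\sigma:=\sum_{k,l}\lambda_{k,l} \label{series}
\end{equation}
converges absolutely in total variation, so bounded functions may be integrated
term by term. Do this for
$h(|x|)Y_{k,l}(x)=h(r)r^kY_{k,l}(\theta)$, with $h$ as in (\ref{comp}). By
orthonormality only the term $\lambda_{k,l}$ contributes, and it gives
$\int h\,d\nu_{k,l}$. Hence $\sigma_{k,l}=\nu_{k,l}$, and (\ref{tv}) follows
from $|\sigma|\leq\sum|\lambda_{k,l}|$.

By (\ref{ball}) and the Gau\ss\ decomposition, the components of a signed
measure determine the integral of every polynomial over $B_T$. By the
Weierstrass theorem they determine the measure on every $B_T$, which proves
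uniqueness.
\end{proof}

\section{Polyharmonic Gau\ss--Jacobi cubatures\label{Scub}}

Fix an integer $s\geq1$. Part (a) of the next lemma is the Gau\ss--Jacobi
quadrature in the variable $r^2$. We include its textbook proof
\cite[Chapter III]{Sz}, since we assume only finitely many moments. Part (b)
contains (\ref{key}).

\begin{lemma}
\label{Lgauss}Let $\nu$ be a non-negative measure on $[\rho,R]$ with
$\int r^{2j}d\nu<\infty$ for $j=0,\dots,2s-1$.

(a) There is exactly one non-negative measure $\nu^{*}$ on $[0,\infty)$ with at
most $s$ points in its support such that
\begin{equation}
\int p(r^2)\,d\nu^{*}=\int p(r^2)\,d\nu\qquad\text{whenever }\deg p\leq2s-1.
\label{exact}
\end{equation}
Its support lies in $[\rho,R]$.

(b) $\int r^{-n}d\nu^{*}\leq\int r^{-n}d\nu$ for every integer $n\geq0$.
\end{lemma}

\begin{proof}
(a) The difference of two solutions lives on at most $2s$ points. There the
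functions $p(r^2)$ in (\ref{exact}) take arbitrary values, so the difference is
zero. If the support of $\nu$ has at most $s$ points, then $\nu^{*}=\nu$ and
the lemma is proved. Assume from now on that it has more.

Put $\Lambda(p)=\int p(r^2)\,d\nu$. Counting dimensions, choose a real
polynomial $Q\neq0$ of degree $\leq s$ with $\Lambda(Qq)=0$ whenever
$\deg q<s$. Let $q_0$ be the product of the factors $t-t_i$ over the points
$t_i\in(\rho^2,R^2)$ where $Q$ changes sign. Then $Qq_0$ has one sign on
$[\rho^2,R^2]$ and at most $s$ distinct zeros, so $\Lambda(Qq_0)\neq0$ if
$\deg q_0<s$, contrary to the choice of $Q$. Thus $Q$ has $s$ simple zeros
$t_i=r_i^2$ with $\rho<r_i<R$. Let $\ell_1,\dots,\ell_s$ be the Lagrange basis
polynomials for these zeros. If $\deg p\leq2s-1$, then
$p-\sum p(t_i)\ell_i=Qq$ with $\deg q<s$, so
$\Lambda(p)=\sum\Lambda(\ell_i)\,p(t_i)$. The choice $p=\ell_i^2$ gives
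$\Lambda(\ell_i)=\Lambda(\ell_i^2)\geq0$. Hence
$\nu^{*}=\sum\Lambda(\ell_i)\,\delta_{r_i}$ is the solution.

(b) For $n=0$ we have equality. For $n\geq1$ consider the real polynomials
\[
g(r)=c-r^n\,p(r^2),\qquad\deg p\leq2s-1.
\]
They have $2s+1$ free coefficients, so some $g\neq0$ satisfies the $2s$
conditions $g(r_i)=g'(r_i)=0$. By Descartes' rule all $2s+1$ coefficients of
$g$ are non-zero, each zero $r_i$ is exactly double, and $g$ has no other
positive zeros. Normalize $c=g(0)=1$. Then $g\geq0$ on $[0,\infty)$, that is,
$p(r^2)\leq r^{-n}$, with equality at $r_1,\dots,r_s$. Therefore
\[
\int r^{-n}\,d\nu^{*}=\int p(r^2)\,d\nu^{*}=\int p(r^2)\,d\nu
\leq\int r^{-n}\,d\nu,
\]
as claimed.
\end{proof}

\medskip

We come to the theorem of Kounchev and Render. For $R=\infty$ its statement
presupposes that the integrals $\int P\,d\mu$ in (ii) exist, and we assume this.
For $R<\infty$ it is automatic.

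\begin{theorem}
\label{Tmain}Let $0\leq\rho<R\leq\infty$, and let $\mu$ be a pseudo-positive
signed measure supported in $A_{\rho,R}$ with $C_0(\mu)<\infty$. Then exactly
one pseudo-positive signed measure $\sigma^{(s)}$ has the following two
properties:

(i) every component $\sigma_{k,l}^{(s)}$ is supported on at most $s$ points;

(ii) $\int P\,d\sigma^{(s)}=\int P\,d\mu$ for every polynomial $P$ with
$\Delta^{2s}P=0$.

\noindent It is supported in $A_{\rho,R}$, and
$\|\sigma^{(s)}\|\leq\sqrt{\omega}\,C_0(\mu)$. If $C_N(\mu)<\infty$ for all $N$,
which always holds when $R<\infty$, then all polynomials are Lebesgue
integrable for $\mu$ and for $\sigma^{(s)}$.
\end{theorem}

\begin{proof}
Let $T\to\infty$ in (\ref{ball}). By (\ref{span}), Lemma \ref{Lgauss} applies
to each $\mu_{k,l}$, and a pseudo-positive measure $\sigma$ satisfies (ii) if
and only if
\[
\int r^{2j}\,d\sigma_{k,l}=\int r^{2j}\,d\mu_{k,l}\qquad
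\text{for all }k,l\text{ and }j=0,\dots,2s-1.
\]
By Lemma \ref{Lgauss}(a), conditions (i) and (ii) together say precisely that
$\sigma_{k,l}=\mu_{k,l}^{*}$ for all $k,l$. By Lemma \ref{Lgauss}(b),
\[
\sum_{k,l}\int r^{-k}\,d\mu_{k,l}^{*}\leq C_0(\mu)<\infty.
\]
Proposition \ref{Psum} now gives existence, uniqueness, the support and the
bound for the norm.

For the last assertion, Lemma \ref{Lgauss}(b) with $n=k-N$ bounds the terms of
$C_N(\sigma^{(s)})$ with $k\geq N$ by those of $C_N(\mu)$. The finitely many
terms with $k<N$ are finite by (i). It remains to apply (\ref{tv}) to $\mu$ and
to $\sigma^{(s)}$.
\end{proof}

\section{An example with unbounded support\label{Sex}}

For $R=\infty$ the statement of \cite[Theorem 20]{KR05} lists only the
condition $C_0(\mu)<\infty$. The representation theorem used in its proof
requires all the sums $C_N$ to be finite, and the introduction of that paper
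does mention this stronger hypothesis. Theorem \ref{Tmain} covers both readings.
Under the stronger hypothesis (ii) holds with Lebesgue integrals, and under the
weaker one it holds in the sense of (\ref{conv}). We now show that the latter
conclusion cannot be improved to Lebesgue integrability.

\begin{proposition}
\label{Pex}There is a pseudo-positive measure $\mu$ on $\mathbb{R}^2$ with
$C_0(\mu)<\infty$ and $\int|x|^Nd|\mu|<\infty$ for all $N$, such that
$\int|x|\,d|\sigma^{(1)}|=\infty$.
\end{proposition}

\begin{proof}
Take the usual basis, with $Y_{k,1}(e^{it})=\pi^{-1/2}\cos kt$ for $k\geq1$.
Divide the positive integers into consecutive blocks $K_1,K_2,\dots$, where
$K_n$ has $4^{n^2}$ elements, and put $c_n=2^{-n}4^{-n^2}$. Let $\mu$ be the
measure of Proposition \ref{Psum} with
\[
r^{-k}\mu_{k,1}=c_n(\delta_{2^n}+\delta_{2^{n+1}})\qquad\text{for }k\in K_n,
\]
and with all other components zero. Then $C_0(\mu)=2$. The terms of
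(\ref{series}) with $k\in K_n$ add up to
$c_n\sum_{k\in K_n}Y_{k,1}(\theta)\,d\theta$ on each of the circles of radii
$2^n$ and $2^{n+1}$. By the Cauchy--Schwarz inequality and orthonormality, this
has total variation at most $\sqrt{2\pi}\,2^{-n-n^2}$ on each circle. Hence
$|\mu|$ has finite moments of all orders.

For $s=1$ and $k\in K_n$, the measure $\mu_{k,1}^{*}$ is the mass
$c_n2^{nk}(1+2^k)$ at the point $r_k$ given by
\[
r_k^2=4^n\Bigl(4-\frac{3}{1+2^k}\Bigr).
\]
The radii $r_k$ are pairwise distinct, and $2^n<r_k<2^{n+1}$. In particular
$w_k:=\int r^{-k}d\mu_{k,1}^{*}\geq c_n$. The non-zero terms of the series for
$\sigma^{(1)}$ therefore live on disjoint circles, and
\[
\int|x|\,d|\sigma^{(1)}|=\frac{4}{\sqrt{\pi}}\sum_{k\geq1}w_kr_k
\geq\frac{4}{\sqrt{\pi}}\sum_{n\geq1}4^{n^2}c_n2^n=\infty,
\]
where we used $\int_0^{2\pi}|\cos kt|\,dt=4$.
\end{proof}

\medskip

Thus one of the harmonic polynomials $x_1,x_2$ is not Lebesgue integrable for
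$\sigma^{(1)}$. By the uniqueness in Theorem \ref{Tmain}, no pseudo-positive
measure satisfies (i) and (ii) with Lebesgue integrals for this $\mu$ and $s=1$.

\section{Concluding Remarks\label{Sfinal}}

Two other results of \cite{KR05} come with the proof. Suppose that in
Proposition \ref{Psum} all the sums $C_N(\sigma)$ are finite. Then every
polynomial $f$ may be integrated term by term in (\ref{series}), which gives
\[
\int f\,d\sigma=\sum_{k,l}\int f_{k,l}(r)\,r^{-k}\,d\nu_{k,l}(r),\qquad
f_{k,l}(r)=\int_{\mathbb{S}^{d-1}}f(r\theta)Y_{k,l}(\theta)\,d\theta.
\]
This is the representation theorem \cite[Theorem 9]{KR05}, on which the
solution of the pseudo-positive moment problem is based.

Next let $R<\infty$. The bound for $\|\sigma^{(s)}\|$ does not depend on $s$,
and every polynomial is integrated exactly once $s$ is large. The Weierstrass
theorem then yields $\int f\,d\sigma^{(s)}\to\int f\,d\mu$ for all continuous
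$f$ on $B_R$, which is \cite[Theorem 22]{KR05}.

\end{document}
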